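\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cnu}{\mathcal C_\nu(\Delta,\tilde\Delta)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Periodic solutions via a single slope estimate]{Periodic measure-valued solutions to the nonlocal continuity equation via a single slope estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ha, Hwang, Thieullen and Yoon showed that a class of nonlocal continuity equations for coupled oscillators has a positively invariant set of measures which contains a periodic solution. We give a short proof of both assertions. The two inequalities defining the invariant set follow from one estimate on the slope of the velocity field, obtained by comparing tangents with a chord. The periodic solution then comes from the classical Schauder theorem, applied to an ordinary differential equation for Lipschitz graphs. The proof needs only two of the three smallness conditions of the original theorem.
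\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
In the mean-field limit, a population of Winfree or Kuramoto oscillators is described by a probability measure $\mu_t(dx,d\omega)$, where $x\in\R$ is the lifted phase and $\omega\in\R$ is the natural frequency. Each oscillator keeps its frequency, while its phase moves with a velocity that depends on the whole population:
\begin{equation}\label{eq:main}
\partial_t\mu+\partial_x(F[\mu]\mu)=0,\qquad t>0,\quad (x,\omega)\in\R^2 .
\end{equation}
A solution is called periodic if, after a fixed time, it reproduces itself shifted by $2\pi$ in $x$.

For finitely many Winfree oscillators, periodic solutions were constructed by Oukil, Kessi and Thieullen \cite{OKT}, and Oukil \cite{Ou} extended the construction to abstract mean-field systems. Ha, Hwang, Thieullen and Yoon \cite[Theorem 2.3]{HHTY} treated \eqref{eq:main} with an arbitrary, sufficiently narrow, frequency distribution. Their invariant set is defined by a bound on the diameter of the support and a Lipschitz bound on the conditional measures. They propagate the two bounds by two separate expansions of the velocity field. They then put a $CAT(0)$ structure on a space of Markov kernels, prove stability estimates in two transport metrics, and apply a fixed point theorem for geodesic spaces. In \cite[Section 6]{HHTY}, building on the same invariance and return time estimates and under two further hypotheses, they also obtain a periodic solution carried by a graph from the classical Schauder theorem.

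We use the following notion of solution. Here $W_p$ is the $p$-Wasserstein distance, $\mathcal P_2(\R^2)$ is the space of probability measures with finite second moment, equipped with $W_2$, and $\langle\mu,\varphi\rangle:=\int\varphi\,d\mu$.

\begin{definition}
A curve $\mu\in\mathcal C([0,\infty);\mathcal P_2(\R^2))$ is a \emph{measure-valued solution} to \eqref{eq:main} if, for all $\varphi\in\mathcal C^1_c([0,\infty)\times\R^2)$ and $t\ge0$,
\[
\langle\mu_t,\varphi(t)\rangle=\langle\mu_0,\varphi(0)\rangle+\int_0^t\langle\mu_r,\partial_r\varphi+F[\mu_r]\partial_x\varphi\rangle\,dr .
\]
\end{definition}

This paper is guided by the following question:
\begin{quote}
``Can both the invariant set and the periodic solution be obtained from one elementary estimate on the velocity field?''
\end{quote}
They can, and the estimate is Lemma \ref{L:slope}. It concerns a single measure and involves no dynamics. The idea is to compare the slopes $\partial_xF$ at two frequencies through chords, since a chord slope involves only values of $F$, whose dependence on $\omega$ is controlled. This is the device behind Landau's interpolation inequality \cite{La}. When the chord has the length allowed for the support, the resulting error is exactly the one that the smallness condition for the diameter already absorbs. Hence the Lipschitz bound needs neither a second expansion nor a condition of its own.

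The other ideas are borrowed. The use of the mean phase as time, of a periodic barrier and of a Poincar\'e map comes from \cite{OKT}. The invariant set and the restriction to Lipschitz graphs come from \cite{HHTY}. We regard the evolution of graphs as an ordinary differential equation in a Banach space, as is customary for graph limits (see \cite{PT}), so that continuous dependence on the data needs no separate proof.

The paper is arranged as follows. Section \ref{sec:2} contains the hypotheses and the statement of the theorem. Section \ref{sec:3} proves the invariance, and Section \ref{sec:4} constructs the periodic solution. Section \ref{sec:5}, on which the proof does not depend, compares our Lipschitz barrier with that of \cite{HHTY} and shows that the periodic solution need not be unique. Section \ref{sec:6} concludes.

\section{Preliminaries}\label{sec:2}
In this section, we list the classical tools that we use, fix the framework, and state the theorem.

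\subsection{Classical results}
Besides the Picard--Lindel\"of and Arzel\`a--Ascoli theorems, we use two standard facts.
\begin{itemize}
\item (Schauder \cite{Sch}) A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.
\item (Characteristics \cite[Proposition 8.1.8]{AGS}) Let $V:[0,\infty)\times\R^2\to\R^2$ be continuous, and Lipschitz in space uniformly in time. If a continuous curve $\mu$ in $\mathcal P_2(\R^2)$ solves $\partial_t\mu+\operatorname{div}(V\mu)=0$ weakly, then $\mu_t$ is the pushforward of $\mu_0$ by the flow of $V$.
\end{itemize}

\subsection{A sufficient framework $(\mathcal A)$}
Fix a probability measure $\nu$ on $\R$ with compact support $\Omega$, and put $\gamma:=\diam\Omega$ and $\omega_c:=\int\omega\,d\nu$. Equation \eqref{eq:main} preserves the $\omega$-marginal, so we work in the set $\mathcal P_2^\nu(\R^2)$ of measures in $\mathcal P_2(\R^2)$ with $\omega$-marginal $\nu$. Write $\tau(x,\omega):=(x+2\pi,\omega)$. The following hypotheses are those of \cite{HHTY}. The numbers $A,B,I,M,\kappa$ are positive, and $\mu,\mu'$ range over $\mathcal P_2^\nu(\R^2)$.
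\begin{itemize}
\item $(\mathcal A_1)$: $|\partial_x^jF[\mu]-\partial_x^jF[\mu']|\le\kappa MW_1(\mu,\mu')$ on $\R\times\Omega$, for $j=0,1$.
\item $(\mathcal A_2)$: $F[\mu]\in \mathcal C^2(\R^2)$, with $|\partial_xF[\mu]|\le\kappa I$, $|\partial_x^2F[\mu]|\le\kappa I$ and $|\partial_\omega F[\mu]|\le I$.
\item $(\mathcal A_3)$: $F[\tau_\sharp\mu]\circ\tau=F[\mu]$.
\item $(\mathcal A_4)$: $F[\delta_s\otimes\nu](s,\omega_c)\ge A$ for all $s\in\R$.
\item $(\mathcal A_5)$: $\displaystyle\int_0^{2\pi}\beta(s)\,ds\le-\kappa B$, where $\displaystyle\beta(s):=\frac{\partial_xF[\delta_s\otimes\nu](s,\omega_c)}{F[\delta_s\otimes\nu](s,\omega_c)}$.
\end{itemize}
The function $\beta$ is $2\pi$-periodic and $|\beta|\le\kappa I/A$. Differential equations and inequalities involving $\beta$ are understood almost everywhere, for locally Lipschitz functions.

Given a solution $\mu$, the field $(F[\mu_t],0)$ on $\R\times\Omega$ is continuous in $t$ and uniformly Lipschitz in $(x,\omega)$. It keeps these properties when extended to $\R^2$ affinely in $\omega$ across the gaps of $\Omega$ and constantly beyond its ends. Since $\R\times\Omega$ carries all the mass, we have
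\begin{equation}\label{eq:char}
\mu_t=\big(X(t,x,\omega),\omega\big)_\sharp\mu_0,\quad\text{where}\quad\partial_tX=F[\mu_t](X,\omega),\quad X(0,x,\omega)=x .
\end{equation}

\subsection{Parameters and constants}
For a parameter $D>0$, we set
\begin{gather*}
\eta_0:=\kappa(M+I)D+I\gamma,\qquad \eta:=\eta_0+ID,\qquad c:=\kappa(M+I)D+\frac{\kappa I\eta}{A},\\
C_2:=\frac{cD+2I\gamma}{A-\eta},\qquad E:=\frac{C_2}{D},\qquad\alpha:=\frac{I}{A-\eta_0},
\end{gather*}
and we assume throughout that
\begin{equation}\label{eq:small}
\eta<A,\qquad 2\pi C_2\,\frac{e^{2\pi\kappa I/A}}{\kappa B}\le D .
\end{equation}
The constant $C_2$ is that of \cite{HHTY}, written over a common denominator, and \eqref{eq:small} consists of the first two of the three smallness conditions imposed there.

\begin{lemma}\label{L:barrier}
Each of the equations
\begin{equation}\label{eq:barrier}
\Delta'=\beta\Delta+C_2,\qquad\tilde\Delta'=(\beta+E)\tilde\Delta+\alpha
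\end{equation}
has a unique $2\pi$-periodic solution. These solutions satisfy $0<\Delta<D$ and $\tilde\Delta>0$.
\end{lemma}
\begin{proof}
Let $a>0$, and let $g$ be bounded and $2\pi$-periodic with $\int_0^{2\pi}g<0$. As in \cite{OKT}, differentiation shows that the positive periodic function
\begin{equation}\label{eq:formula}
y(s)=a\,\frac{\int_s^{s+2\pi}\exp\big(-\int_s^rg\big)\,dr}{\exp\big(-\int_0^{2\pi}g\big)-1}
\end{equation}
solves $y'=gy+a$. There is no other periodic solution, since the solutions of $y'=gy$ tend to zero. This applies to $g=\beta$, and also to $g=\beta+E$, because \eqref{eq:small} gives $2\pi E<\kappa B$. Finally, $\Delta\le2\pi C_2e^{2\pi\kappa I/A}/(e^{\kappa B}-1)<D$.
\end{proof}

\subsection{Description of the main result}
Let $x_c[\mu]:=\int x\,d\mu$, and let $\diam_x(\mu)$ be the diameter of the projection of $\Supp\mu$ on the $x$-axis. Following \cite{HHTY}, we denote by $\Cnu$ the set of $\mu\in\mathcal P_2^\nu(\R^2)$ that admit a disintegration $\mu=\mu^\omega(dx)\,\nu(d\omega)$ with
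\begin{enumerate}
\item[(i)] $\diam_x(\mu)\le\Delta(x_c[\mu])$,
\item[(ii)] $W_2(\mu^{\omega_1},\mu^{\omega_2})\le\tilde\Delta(x_c[\mu])\,|\omega_1-\omega_2|$ for all $\omega_1,\omega_2\in\Omega$.
\end{enumerate}

\begin{theorem}[Main result]\label{T:main}
Suppose that $(\mathcal A_1)$--$(\mathcal A_5)$ and \eqref{eq:small} hold, and let $\Delta,\tilde\Delta$ be given by Lemma \ref{L:barrier}.
\begin{enumerate}
\item If $\mu$ is a measure-valued solution to \eqref{eq:main} with $\mu_0\in\Cnu$, then $\mu_t\in\Cnu$ for all $t\ge0$.
\item There is $\mu_*\in\Cnu$, carried by a Lipschitz graph over $\Omega$, such that \eqref{eq:main} has exactly one solution with $\mu_0=\mu_*$, and this solution satisfies
\[
\mu_{t+T_*}=\tau_\sharp\mu_t\quad\text{for all }t\ge0,
\]
where $T_*:=\inf\{t\ge0:x_c[\mu_t]=x_c[\mu_0]+2\pi\}\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:main}
(1) This is \cite[Theorem 2.3]{HHTY} without its third smallness condition. The function $\Delta$ is the same as there. The function $\tilde\Delta$ is supplied there by \cite[Proposition 5.1]{HHTY}, which asserts that some positive periodic function makes $\Cnu$ invariant. The proof of that proposition uses a constant $E_2$ in place of our $E$. Our argument covers that choice as well, under the conditions which that proof uses; see Proposition \ref{P:explicit}.

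(2) If $\kappa\le1$ and $\gamma\le\kappa D^2$, then $\eta=O(D)$ and $C_2=O(\kappa D^2)$ as $D\to0$. So for a small $D$ depending only on $A,B,I,M$, condition \eqref{eq:small} holds and $2\pi E\le\kappa B/2$. By \eqref{eq:formula}, we then have $\Delta=O(1)$ and $\tilde\Delta=O(\kappa^{-1})$, as in \cite{HHTY}.
\end{remark}

\section{Slope estimate and positive invariance}\label{sec:3}
In this section, we prove the first assertion of Theorem \ref{T:main}. We begin by showing that, on a narrow cluster, the velocity field is close to an affine function of $x$.

\begin{lemma}\label{L:slope}
Let $\mu\in\mathcal P_2^\nu(\R^2)$ be supported in $J\times\Omega$, where $J$ is a closed interval of length $D$. Set
\[
s:=x_c[\mu],\qquad v:=\int F[\mu]\,d\mu,\qquad R(x,\omega):=F[\mu](x,\omega)-v\beta(s)x .
\]
Then $v\ge A-\eta_0>0$, and for all $(x_1,\omega_1),(x_2,\omega_2)\in J\times\Omega$,
\begin{equation}\label{eq:key}
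|R(x_1,\omega_1)-R(x_2,\omega_2)|\le v\min\big\{C_2,\ E|x_1-x_2|+\alpha|\omega_1-\omega_2|\big\}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $s\in J$ and that $\omega_c$ lies in the convex hull of $\Omega$. Put $\bar F:=F[\delta_s\otimes\nu]$. Moving each $(x,\omega)$ to $(s,\omega)$ shows that $W_1(\mu,\delta_s\otimes\nu)\le D$. Hence, by $(\mathcal A_1)$,
\begin{equation}\label{eq:freeze}
|F[\mu]-\bar F|\le\kappa MD,\qquad|\partial_xF[\mu]-\partial_x\bar F|\le\kappa MD\qquad\text{on }\R\times\Omega .
\end{equation}

\smallskip
\noindent$\bullet$ Step A (The mean speed): By \eqref{eq:freeze} and $(\mathcal A_2)$, we have $|F[\mu]-\bar F(s,\omega_c)|\le\eta_0$ on $J\times\Omega$. Integration gives $|v-\bar F(s,\omega_c)|\le\eta_0$. Thus $v\ge A-\eta_0$ and, after multiplication by $|\beta(s)|\le\kappa I/A$,
\begin{equation}\label{eq:speed}
|v\beta(s)-\partial_x\bar F(s,\omega_c)|\le\kappa I\eta_0/A .
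\end{equation}

\smallskip
\noindent$\bullet$ Step B (The slope): Write $J=[b,b+D]$, and consider the chord slope
\[
m(\omega):=\frac{\bar F(b+D,\omega)-\bar F(b,\omega)}{D}=\frac1D\int_J\partial_x\bar F(y,\omega)\,dy .
\]
By $(\mathcal A_2)$, the two expressions give respectively, for $x\in J$ and $\omega\in\R$,
\[
|m(\omega)-m(\omega_c)|\le\frac{2I}{D}|\omega-\omega_c|,\qquad
|\partial_x\bar F(x,\omega)-m(\omega)|\le\frac{\kappa I}{D}\int_J|x-y|\,dy\le\frac{\kappa ID}{2}.
\]
Passing through $m(\omega)$ and $m(\omega_c)$, we get
\[
|\partial_x\bar F(x,\omega)-\partial_x\bar F(s,\omega_c)|\le\kappa ID+\frac{2I}{D}|\omega-\omega_c| .
\]
Together with \eqref{eq:freeze} and \eqref{eq:speed}, this yields the slope estimate
\[
|\partial_xR(x,\omega)|\le c+\frac{2I}{D}|\omega-\omega_c|\qquad\text{on }J\times\Omega .
\]

\smallskip
\noindent$\bullet$ Step C (The two bounds): Label the points so that $|\omega_1-\omega_c|\le|\omega_2-\omega_c|$. Moving first in $x$ and then in $\omega$, we find
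\[
|R(x_1,\omega_1)-R(x_2,\omega_2)|\le\Big(c+\frac{2I}{D}|\omega_1-\omega_c|\Big)|x_1-x_2|+I|\omega_1-\omega_2| .
\]
The second bound in \eqref{eq:key} follows, since $c+2I\gamma/D\le vE$ and $I\le v\alpha$. For the first, the three mutual distances of $\omega_1,\omega_2,\omega_c$ add up to at most $2\gamma$, so that $2|\omega_1-\omega_c|+|\omega_1-\omega_2|\le2\gamma$. As $|x_1-x_2|\le D$, the right-hand side is at most $cD+2I\gamma\le vC_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (1)]
By \eqref{eq:char}, $\Supp\mu_t$ is the image of the compact set $\Supp\mu_0$ under the flow. Hence $\diam_x(\mu_t)$ is continuous in $t$, and $s(t):=x_c[\mu_t]=\int X\,d\mu_0$ is $\mathcal C^1$ with $\dot s=\int F[\mu_t]\,d\mu_t$.

Let $[0,t_1]$ be an interval on which $\diam_x(\mu_t)\le D$. There Lemma \ref{L:slope} applies to each $\mu_t$ and gives $\dot s=v>0$. We therefore use $s$ as the time variable, starting from $s_0:=s(0)$, and the characteristics satisfy $dX/ds=\beta(s)X+R(X,\omega)/v$. Let $d(s)$ be the distance in $x$ between the characteristics issued from two points $(x_1,\omega_1),(x_2,\omega_2)\in\Supp\mu_0$. By \eqref{eq:key},
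\begin{equation}\label{eq:d}
d'\le\beta d+C_2,\qquad d'\le(\beta+E)d+\alpha|\omega_1-\omega_2| .
\end{equation}

\smallskip
\noindent$\bullet$ Step A (Condition (i)): The first inequality gives $(d-\Delta)'\le\beta(d-\Delta)$. Since $d(s_0)\le\Delta(s_0)$, we obtain $d\le\Delta$, that is, $\diam_x(\mu_t)\le\Delta(s(t))<D$ on $[0,t_1]$. So there is no first time at which the diameter reaches $D$. Hence $t_1$ is arbitrary, and (i) holds for all $t\ge0$.

\smallskip
\noindent$\bullet$ Step B (Condition (ii)): Put $\lambda(s):=\exp\int_{s_0}^s(\beta+E)$ and $h(s):=\alpha\lambda(s)\int_{s_0}^s dr/\lambda(r)\ge0$. Integration of the second relations in \eqref{eq:d} and \eqref{eq:barrier} gives
\[
d(s)\le\lambda(s)|x_1-x_2|+h(s)|\omega_1-\omega_2|,\qquad\tilde\Delta(s)=\lambda(s)\tilde\Delta(s_0)+h(s).
\]
The measure $\mu_0^\omega\otimes\delta_\omega$ is carried by the closed set $\Supp\mu_0$ for $\nu$-almost every $\omega$, hence for every $\omega\in\Omega$ by the continuity in (ii). So we may take the $L^2$ norm of the last inequality with respect to an optimal coupling of $\mu_0^{\omega_1}$ and $\mu_0^{\omega_2}$. For the disintegration $\mu_t^\omega:=X(t,\cdot,\omega)_\sharp\mu_0^\omega$ of $\mu_t$, this gives
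\[
W_2(\mu_t^{\omega_1},\mu_t^{\omega_2})\le\lambda(s)W_2(\mu_0^{\omega_1},\mu_0^{\omega_2})+h(s)|\omega_1-\omega_2|\le\tilde\Delta(s)|\omega_1-\omega_2| .\qedhere
\]
\end{proof}

\section{Existence of periodic solutions}\label{sec:4}
In this section, we find a periodic solution among the measures $\mu_G:=\delta_{G(\omega)}(dx)\,\nu(d\omega)$, where $G$ belongs to the Banach space $(\mathcal C(\Omega),\|\cdot\|_\infty)$.

\begin{proof}[Proof of Theorem \ref{T:main} (2)]
There are three steps.

\smallskip
\noindent$\bullet$ Step A (The flow on graphs): Define $\Phi:\mathcal C(\Omega)\to\mathcal C(\Omega)$ by
\[
\Phi(G)(\omega):=F[\mu_G](G(\omega),\omega).
\]
Since $W_1(\mu_G,\mu_H)\le\|G-H\|_\infty$, this map is $\kappa(M+I)$-Lipschitz. By the Picard--Lindel\"of theorem, the equation $\dot G=\Phi(G)$ has a global flow $(t,G)\mapsto G_t$, which is jointly continuous. By the chain rule, $t\mapsto\mu_{G_t}$ solves \eqref{eq:main}. It is the only solution starting from $\mu_G$: by \eqref{eq:char}, any such solution equals $\mu_{Y_t}$ with $Y_t(\omega):=X(t,G(\omega),\omega)$, and $Y_t=G+\int_0^t\Phi(Y_r)\,dr$.

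\smallskip
\noindent$\bullet$ Step B (The Poincar\'e map): Let $K$ be the set of $G\in\mathcal C(\Omega)$ such that $\mu_G\in\Cnu$ and $x_c[\mu_G]=0$. Explicitly, $G\in K$ means that
\[
\int G\,d\nu=0,\qquad|G(\omega_1)-G(\omega_2)|\le\min\big\{\Delta(0),\,\tilde\Delta(0)|\omega_1-\omega_2|\big\}\quad\text{for }\omega_1,\omega_2\in\Omega .
\]
This set contains $0$, is convex, and is compact by the Arzel\`a--Ascoli theorem. For $G\in K$, assertion (1) and Lemma \ref{L:slope} show that $\int G_t\,d\nu$ increases at rate at least $A-\eta_0$. It therefore equals $2\pi$ at a unique time $T(G)>0$. By assertion (1) and the periodicity of $\Delta$ and $\tilde\Delta$,
\[
P(G):=G_{T(G)}-2\pi
\]
belongs to $K$. The same lower bound on the rate gives, as $H\to G$ in $K$,
\[
(A-\eta_0)\,|T(H)-T(G)|\le\Big|\int H_{T(G)}\,d\nu-2\pi\Big|\le\|H_{T(G)}-G_{T(G)}\|_\infty\longrightarrow0 .
\]
Thus $T$ and $P$ are continuous.

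\smallskip
\noindent$\bullet$ Step C (The fixed point): Schauder's theorem provides $G\in K$ with $G_{T(G)}=G+2\pi$. By $(\mathcal A_3)$, we have $\Phi(\cdot+2\pi)=\Phi$, so uniqueness gives $G_{t+T(G)}=G_t+2\pi$ for all $t\ge0$. The assertion holds with $\mu_*=\mu_G$ and $T_*=T(G)$.
\end{proof}

\section{Further remarks on the main result}\label{sec:5}
The proof of Theorem \ref{T:main} is complete. In this section, we discuss the choice of $\tilde\Delta$ and the question of uniqueness.

\subsection{The choice of the Lipschitz barrier}
The proof of \cite[Proposition 5.1]{HHTY} defines $\tilde\Delta$ by \eqref{eq:barrier} with $E$ replaced by
\[
E_2:=\frac{\kappa}{A-\eta}\Big(\Big(\frac{3I}{2}+M\Big)D+I\gamma+\frac{I\eta_0}{A}\Big),
\]
and the third smallness condition there is $E_2<\kappa B$. That argument relies on
\begin{equation}\label{eq:extra}
\int_0^{2\pi}(\beta+E_2)\,ds<0\qquad\text{and}\qquad|\partial_x\partial_\omega F[\mu]|\le\kappa I .
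\end{equation}
The first inequality makes $\tilde\Delta$ positive, and is the stated purpose of the third condition. The second is used in Case C of the proof of \cite[Lemma 5.1]{HHTY}, although it is listed as a hypothesis only in \cite[Section 6]{HHTY}.

\begin{proposition}\label{P:explicit}
If \eqref{eq:extra} holds, then Theorem \ref{T:main} is also true with $E_2$ in place of $E$.
\end{proposition}
\begin{proof}
The value of $E$ was used only for $\int_0^{2\pi}(\beta+E)<0$ and for the second bound in \eqref{eq:key}. Under \eqref{eq:extra}, we have $|\partial_x\bar F(x,\omega)-\partial_x\bar F(s,\omega_c)|\le\kappa I(D+\gamma)$ on $J\times\Omega$. With \eqref{eq:freeze} and \eqref{eq:speed}, this gives $|\partial_xR|\le vE_2$, and hence that bound with $E_2$.
\end{proof}

With $E_2$, neither part of \eqref{eq:extra} can be dropped, even when $E_2<\kappa B$. This is why Theorem \ref{T:main} is stated with $E$.

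\smallskip
\noindent$\bullet$ Example A: Take the Kuramoto field $F[\mu]=\omega-\kappa\int\sin(x-y)\,\mu(dy,d\omega')$ with $I=M=1$, $A=\omega_c=100$, $B=2\pi/100$, $D=0.45$ and $\gamma=\kappa^2$. Then $\beta=-\kappa/100$. As $\kappa\to0$, we have $E/\kappa\to0.0090\ldots$ and $E_2/\kappa\to0.0113\ldots$. So for small $\kappa$ all three smallness conditions hold, but $\beta+E_2>0$, and the barrier built from $E_2$ is negative.

\smallskip
\noindent$\bullet$ Example B: Let $\kappa=1/10$, let $k$ be large, and put $\varepsilon=\kappa/k^2$ and $D=100/k^2$. Let $\nu$ be uniform on $[-2\varepsilon,2\varepsilon]$, and
\[
F[\mu](x,\omega)=1+\varepsilon-\kappa y/2-\varepsilon\cos(ky+\omega/\varepsilon),\qquad y:=x-x_c[\mu].
\]
The framework holds with $A=I=M=1$, $B=\pi$ and $\beta=-\kappa/2$. Since $C_2\sim8\varepsilon$ and $E_2=O(k^{-2})$, all three smallness conditions and the first part of \eqref{eq:extra} hold. We have $\Delta\sim16/k^2$, and the barrier built from $E_2$ is a constant $L=2/\kappa+O(k^{-2})$. The graph $G(\omega)=L\omega$ has oscillation $4\varepsilon L\sim8/k^2$, so $\mu_G\in\mathcal C_\nu(\Delta,L)$. However, at the point where $(kL+1/\varepsilon)\omega=\pi/2$,
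\[
\partial_\omega\Phi(G)=1-\kappa L/2+\kappa L/k=2/k+O(k^{-2})>0 .
\]
Hence the Lipschitz constant of $G_t$ exceeds $L$ for small $t>0$.

\subsection{Non-uniqueness}
It is asked in \cite[Section 7]{HHTY} whether the periodic solution is unique. Under the hypotheses of Theorem \ref{T:main} it need not be, so the Poincar\'e map is in general not a contraction for any metric on $K$. Let $\kappa\le1$ and $\nu=\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$, let $\psi$ be the projection of $\R$ onto $[-\varepsilon,\varepsilon]$, and set
\[
F[\mu](x,\omega)=1-\kappa(x-x_c[\mu])+\kappa\omega\,\phi(\mu),\qquad
\phi(\mu):=\varepsilon^{-2}\int\omega\,\psi(x-x_c[\mu])\,d\mu .
\]
Since $|\phi|\le1$ and $\phi$ is $(3/\varepsilon)$-Lipschitz for $W_1$, the framework holds with $A=I=1$, $M=4$ and $B=2\pi$. By Remark \ref{R:main}, so does \eqref{eq:small} for a suitable $D$ and small $\varepsilon$. For every $p\in[-1,1]$, the graphs $G_t(\omega)=t+p\omega$ satisfy $\phi(\mu_{G_t})=p$ and $\Phi(G_t)=1$, so they form a periodic solution. All these solutions lie in $\Cnu$, because $\Delta=C_2/\kappa\ge\gamma$ and $\tilde\Delta=\alpha/(\kappa-E)\ge1$.

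\section{Conclusion}\label{sec:6}
We have derived the invariant set and the periodic solution of \cite{HHTY} from one slope estimate, Gr\"onwall's inequality and the classical Schauder theorem. The argument needs no third smallness condition and no bound on mixed derivatives, and it gives a periodic graph solution without a twist hypothesis. Uniqueness fails in this generality. It would be interesting to know which assumptions on the joint dependence of $F$ on $\mu$ and $\omega$ restore it and make the periodic solution attracting.

\begin{thebibliography}{9}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{HHTY} S.-Y. Ha, G. Hwang, P. Thieullen and J. Yoon, \emph{Existence of periodic measure-valued solutions to the nonlocal continuity equation via optimal transport}, arXiv:2602.19692 (2026).

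\bibitem{La} E. Landau, \emph{Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen}, Proc. London Math. Soc. (2) \textbf{13} (1914), 43--49.

\bibitem{Ou} W. Oukil, \emph{Synchronization in abstract mean field models}, arXiv:1703.07692 (2017).

\bibitem{OKT} W. Oukil, A. Kessi and Ph. Thieullen, \emph{Synchronization hypothesis in the Winfree model}, Dyn. Syst. \textbf{32} (2017), 326--339.

\bibitem{PT} T. Paul and E. Tr\'elat, \emph{Mean field, hydrodynamic and graph limits for deterministic interacting particle systems: a survey with quantitative estimates}, arXiv:2209.08832.

\bibitem{Sch} J. Schauder, \emph{Der Fixpunktsatz in Funktionalr\"aumen}, Studia Math. \textbf{2} (1930), 171--180.

\end{thebibliography}

\end{document}
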